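# The Price of Preventing Coordinated Bidding in Repeated Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

Advertisers who share a bidding agency can have their bids coordinated. In repeated second-price auctions with budgets, this can benefit all of them even when no money passes between them.

In this paper, we determine what it costs a platform to rule out such coordination. An equilibrium is *agency-proof* if no coalition can raise every member's expected utility, within budgets and without transfers. We consider all single-slot auctions in which abstaining is free and the platform never pays a bidder. With independent values, the largest fraction of the optimal welfare that agency-proof equilibria can guarantee is exactly the prophet inequality constant $\Gamma\approx0.745$. The same holds for revenue when budgets are unlimited. The upper bound needs no truthfulness or monotonicity, and it persists when coalitions ignore sufficiently small gains. For broad classes of auctions, including all auctions with discrete bids, we also prove a characterization for every instance and every budget profile: each agency-proof equilibrium is payoff-equivalent to posting prices in a fixed order.

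## 1 Introduction

Ad platforms sell impressions through long sequences of auctions, and many advertisers take part through an agency. An agency with several clients in one auction need not let them compete. Chen et al. [2023] studied this situation under the restriction that clients cannot compensate one another. For repeated second-price auctions with budgets, and under monotonicity assumptions, they gave an algorithm that leaves every client at least as well off as independent bidding, and all but at most one strictly better off.

That result concerns one format, and the platform chooses the format. This raises two questions. In which auctions can an agency make all of its clients better off? And how much must a platform give up to prevent this?

In this paper, we show that both answers are governed by optimal stopping. There is a simple way to prevent coordination: fix an order of the bidders once and for all, and offer each slot at posted prices in that order. The first member of a coalition then has nothing to gain from the others. By the prophet inequality, this retains a fraction $\Gamma\approx0.745$ of the optimal welfare.

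Our main result, Theorem 1, is that **no auction has a better guarantee**. For each $\varepsilon>0$, we give an i.i.d. instance in which every equilibrium of every auction either falls below a $\Gamma+\varepsilon$ fraction of the optimum, or lets some coalition gain a fixed amount per round for each member. The auction may be randomized, non-truthful and tailored to the distributions. It may charge losers, and the platform may select the equilibrium. The result holds for both welfare and revenue.

Theorem 2 treats individual instances with budgets. Under any of several conditions on the format, a coalition can profit whenever each member's chance of winning depends on the other members' values. It follows that the agency-proof outcomes are exactly those of fixed-order posted prices. Theorem 3 gives an explicit coordination that needs no exchange of information, with a bound independent of the number of bidders.

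The main difficulty is that an arbitrary auction offers no natural joint deviation to analyze. We therefore use duality. Each coalition that cannot profit has a convex potential whose gradient is a weighted version of the allocation. We then compare the potentials of overlapping coalitions. The comparison shows that the bidders who compete in both directions with a given bidder must each be fully insured against one another's values. Without subsidies, one slot can insure only a few of them. In a large market, almost all competition therefore runs in one direction, and the auction reduces to a stopping rule.

### 1.1 Related Work

Coordination by agencies is studied for particular formats by Decarolis et al. [2020] and Chen et al. [2023]. The theory of bidding rings goes back to Graham and Marshall [1987] and McAfee and McMillan [1992]. Aoyagi [2003] and Skrzypacz and Hopenhayn [2004] show that repetition lets a ring trade favors in place of money. Like Chen et al., we let the agency observe its clients' values. Jackson and Sonnenschein [2007] explain how repetition can be used to elicit such values without transfers.

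The closest earlier work is by Che, Condorelli and Kim [2018]. They study one-shot cartels without transfers, whose agreements must be incentive compatible and acceptable to every *type* of every member. Whether a standard auction is vulnerable then depends on the concavity of the value distributions. For symmetric single-peaked densities, their optimal mechanism is an auction followed by sequential negotiation. An agency's clients instead evaluate an agreement over many rounds, and hence ex ante. This leads to a different characterization and a universal constant.

Posted prices and priority rules also arise from ex post notions of collusion, with transfers [Goldberg and Hartline, 2005] or with indifferent members [Juarez, 2013]. Those results concern dominant-strategy mechanisms. Ordering agents by who affects whom is an idea of Satterthwaite and Sonnenschein [1981]. The comparison of second-order private losses with first-order external gains, used in Theorem 3, is classical [Dubey, 1986].

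If agents can be paid, Bayesian mechanisms can resist collusion at no cost [Che and Kim, 2006; Safronov, 2018]. The insurance property that we derive resembles the guaranteed utilities that Csóka et al. construct using transfers. A seller can also exploit private information inside a one-shot cartel [Pavlov, 2008]. Neither tool is available in our model.

The constant $\Gamma$ is due to Hill and Kertz [1982] and Kertz [1986]. Correa et al. [2021] give a matching threshold rule for i.i.d. values. Following Peng and Tang [2026], recent preprints [A; B] show that it also holds for non-identical distributions when the order can be chosen. The link between stopping and pricing is developed by Chawla et al. [2010] and Correa et al. [2019]. Our positive guarantee applies these results. Our contribution is the converse, which extends their upper bound from stopping rules to all agency-proof auctions.

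### 1.2 Paper Organization

Section 2 gives the model. Section 3 treats posted prices and the potential of a coalition. Section 4 presents the tight bound, Section 5 the characterization with budgets, and Section 6 the explicit coordination. Section 7 lists open problems. Full proofs are in the appendices.

## 2 Model and Benchmark

There are $N$ bidders and $T$ rounds, with one slot per round. Values are independent across bidders and rounds. Bidder $k$'s value $v_k$ has a distribution $F_k$ with finite mean. Its density $f_k$ is positive on $I_k=(0,\bar v_k)$ and zero elsewhere, where $\bar v_k\le\infty$. Her budget is $\rho_kT$, with $\rho_k\in(0,\infty]$.

The same *auction* is run in every round. It consists of a measurable space of bids for each bidder, and measurable functions giving the winning probabilities $x_k(b)$ and expected payments $p_k(b)$ at each bid profile $b$. We assume only that:

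- $x_k(b)\ge0$ and $\sum_kx_k(b)\le1$;
- $p_k(b)\ge0$;
- each bidder has a bid, written $0$, at which she pays nothing.

Random reserves and exogenous outside bids can be absorbed into $x$ and $p$. A bid may be a whole contingent plan, so multi-stage formats are included.

### 2.1 Independent Bidding and Agency-Proofness

Our benchmark is the stationary equilibrium used by Balseiro and Gur [2019] and Chen et al. [2023], written for a general format. Each bidder has a possibly randomized strategy that maps her value to a bid. Write $x_k$, $p_k$ and $u_k=v_kx_k-p_k$ for the resulting random variables, and put

$$y_k(s)=\mathbb E[x_k\mid v_k=s],\qquad q_k=\mathbb E[x_k],\qquad G_k=\mathbb E[p_k],\qquad U_k=\mathbb E[u_k].$$

The strategies form an *equilibrium* if there are multipliers $\lambda_k\ge0$ with two properties. First, bidder $k$'s bid almost surely maximizes the expectation of $v_kx_k-(1+\lambda_k)p_k$, given her value and the others' strategies. Second, $G_k\le\rho_k$, with equality if $\lambda_k>0$. The *welfare* is $\sum_k\mathbb E[v_kx_k]$, and the *revenue* is $\sum_kG_k$.

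A bidder's maximized objective is convex in her value and vanishes at value zero. By the envelope argument of Myerson [1981], we may therefore take $y_k$ nondecreasing, and almost everywhere

$$(1+\lambda_k)\,\mathbb E[p_k\mid v_k=s]=s\,y_k(s)-\int_0^sy_k(r)\,dr.\tag{1}$$

A *coordination* for a nonempty coalition $K$ is a possibly randomized map from its members' values $v_K$ to their bids. Bidders outside $K$ keep their strategies. Let $U'_k$ and $G'_k$ be the resulting expected utility and expenditure.

**Definition 1.** A coordination is *feasible* if $G'_k\le\rho_k$ for all $k\in K$. It is *profitable* if, in addition, $U'_k>U_k$ for all $k\in K$. An equilibrium is *agency-proof* if no coalition has a profitable coordination.

These per-round quantities describe the long run under hard budgets. If realized payments are bounded, the agency can repeat a feasible coordination until some member cannot cover the largest payment, and abstain afterwards. By the law of large numbers, each member receives $TU'_k-o(T)$.

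## 3 First Steps for Agency-Proof Auction Design

In this section, we describe a class of agency-proof auctions. We then derive a necessary condition that applies to all of them.

**Definition 2.** A *sequential posted-price auction* (SPP) consists of a fixed order of the bidders and independent random prices $\pi_k\in[0,\infty]$. Bids are nonnegative numbers. The first bidder whose bid exceeds her price wins and pays that price. A *pacing equilibrium* is an equilibrium in which bidder $k$ bids $v_k/(1+\lambda_k)$.

For a nondecreasing function $y_k$, let $m_k=\mathbb E[v_ky_k(v_k)-\int_0^{v_k}y_k]$.

**Lemma 1.** *Every pacing equilibrium of an SPP is agency-proof. Moreover, suppose that nondecreasing functions $y_k:I_k\to[0,1]$ satisfy*

$$y_k(v_k)+\sum_{j<k}\mathbb E[y_j(v_j)]\le1\quad\text{almost surely, for every }k.\tag{2}$$

*Then, for any budgets, some SPP has a pacing equilibrium with interim allocations $y_k$ and expenditures $\min\{\rho_k,m_k\}$.*

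Now take an equilibrium of an arbitrary auction and a coalition $K$. For a profile $b$ of its members' bids, let $x^K(b)$ and $p^K(b)$ be their allocations and payments, averaged over the outsiders' bids. Given $w,c\in\mathbb R_+^K$, define the *potential*

$$W(v)=\sup_b\sum_{k\in K}\big(w_kv_kx_k^K(b)-c_kp_k^K(b)\big),\qquad v\in\mathbb R^K,\tag{3}$$

where $b$ ranges over profiles with $p^K(b)$ finite. It is convex and Lipschitz, satisfies $W(0)=0$, and does not depend on coordinates with $w_k=0$. Its *defect* is

$$e(v_K)=W(v_K)-\sum_{k\in K}\mathbb E[w_kv_kx_k-c_kp_k\mid v_K]\ \ge0.$$

**Lemma 2.** *Suppose that no feasible coordination raises the utility of every member of $K$ by more than $\eta\ge0$. Then there are a probability vector $w$ and a vector $c\ge w$, with $c_k=w_k$ whenever $\rho_k=\infty$, such that $\mathbb E[e]\le\eta$. If $\eta=0$, then $c_k=w_k$ whenever $G_k<\rho_k$, and almost surely*

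$$e(v_K)=0,\qquad \partial_kW(v_K)=w_k\,\mathbb E[x_k\mid v_K]\quad(k\in K).\tag{4}$$

Because there are no transfers, the weights may differ between coalitions, and some may be zero. An SPP puts all the weight on the coalition's first member.

## 4 The Price of Agency-Proofness

Let $\Gamma\approx0.745$ solve $\int_0^1(y-y\ln y+1/\Gamma-1)^{-1}dy=1$. We use two known results.

**(P1)** For every $\varepsilon>0$, there are $n$ and a distribution on $[0,1]$ for which the optimal stopping value of $n$ i.i.d. draws is less than $\Gamma+\varepsilon$ times their expected maximum [Hill and Kertz, 1982; Kertz, 1986].

**(P2)** For finitely many independent nonnegative integrable variables, there is a fixed order in which the optimal stopping value is at least $\Gamma$ times the expected maximum. See Correa et al. [2021] for i.i.d. variables and the preprints [A; B] in general. Fixing the order in advance loses nothing [Hill, 1983].

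**Theorem 1.**

1. *In every instance, some agency-proof equilibrium of an SPP has welfare at least $\Gamma\,\mathbb E[\max_kv_k]$. If budgets are unlimited, some such equilibrium earns at least $\Gamma$ times the optimal auction revenue.*
2. *For every $\varepsilon>0$, there are $\eta>0$ and an instance with i.i.d. values in $(0,1)$ and unlimited budgets such that the following holds. In every auction, every equilibrium with welfare at least $(\Gamma+\varepsilon)\,\mathbb E[\max_kv_k]$ admits a coalition and a coordination that raises each member's utility by more than $\eta$.*
3. *Part 2 also holds with revenue in place of welfare and the optimal auction revenue in place of $\mathbb E[\max_kv_k]$.*

The preprints are needed only for the non-identical case of Part 1.

To obtain one $\eta$ for all auctions, we argue by compactness. Fix an instance with values in $(0,1)$ and unlimited budgets. Consider a sequence of equilibria, possibly of different auctions, such that in the $\ell$-th no coalition can raise every member's utility by more than $1/\ell$. Call a weak-$*$ limit in $L^\infty$ of their allocation rules $\mathbb E[x\mid v]$ a *limit rule*. The allocation rule of an agency-proof equilibrium is an example. For a limit rule $x$, put $y_k=\mathbb E[x_k\mid v_k]$ and $U_k=\mathbb E\int_0^{v_k}y_k$.

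The following lemma is the main step.

**Lemma 3.** *For every limit rule $x$, there are an ordering of the bidders and sets of bidders $S_1,\dots,S_N$ such that, for each $k$:*

1. *if $j<k$ and $j\notin S_k$, then $\mathbb E[x_j\mid v_j,v_k]=y_j(v_j)$;*
2. $\sum_{j\in S_k}U_j/\mathbb E[v_j]\le1$.

If the sets $S_k$ were empty, Part 1 would give (2). Part 2 limits the exceptions. When there are many bidders, each rarely interested in a given slot, $\mathbb E[v_j]$ is small and the exceptions are negligible. The hard instances in (P1) can be given this form, which proves the theorem. The details are in Appendix B.

## 5 Agency-Proof Auctions with Budgets

We now turn from worst-case guarantees to individual instances. Call an equilibrium:

- *truthful* if it is a pacing equilibrium of an auction with bids in $[0,\infty)$, where $x_k$ is nondecreasing in $b_k$ and $p_k(b)=b_kx_k(b)-\int_0^{b_k}x_k(s,b_{-k})\,ds$;
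- *competitive* if $\mathbb E[x_k\mid v]$ is nonincreasing in $v_j$ for all $j\ne k$;
- *slack* if $G_k<\rho_k$ for all $k$.

**Assumption 1.** At least one of the following holds.

- (a) All bid sets are finite or countable.
- (b) The equilibrium is truthful, and $\bar v_k=\infty$ for all $k$.
- (c) The equilibrium has at least two of the three properties above.

Pacing in a second-price auction satisfies (c) for all budgets. So do monotone equilibria of first-price and all-pay auctions with slack budgets. Cases (a) and (b) allow arbitrary budgets.

A member $k$ of $K$ is *insulated* in $K$ if $\mathbb E[x_k\mid v_K]=y_k(v_k)$ almost surely.

**Theorem 2.** *Suppose that Assumption 1 holds.*

1. *Every coalition with no insulated member has a profitable coordination.*
2. *If the equilibrium is agency-proof, then a pacing equilibrium of some SPP gives every bidder the same interim allocation and interim payment.*

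In the second-price setting of Chen et al. [2023], Part 1 gives a strict gain to every member without symmetry or strong monotonicity. It is an existence statement, whereas they give a learning algorithm. Part 1 also shows why the order in an SPP must stay fixed: redrawing it in each round generally leaves nobody insulated.

To prove the theorem, we show that each member with positive weight in Lemma 2 is insulated. Binding budgets are the obstacle, because the coalition and a member may attach different shadow prices to her money. In the truthful case, we turn this mismatch into a first-order differential equation for $W$ and solve it along its characteristics.

**Corollary 1.** *In every instance, the highest welfare of an agency-proof equilibrium satisfying Assumption 1 equals the optimal stopping value of $v_1,\dots,v_N$ in the best order. Moreover, for any budgets and any equilibrium of any auction, some agency-proof SPP equilibrium earns at least $1-1/e$ of its revenue.*

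Assumption 1 cannot simply be dropped.

**Example 1.** Two bidders have values uniform on $(0,1)$ and $\rho_1=\rho_2=9/280$. The auction is first-price, with a hidden reserve whose distribution function is $(10b)^{1/9}$ on $[0,1/10]$.

Suppose each bids $v/10$. A bid $b$ then wins with probability $\min\{1,(10b)^{10/9}\}$, so $v/10$ is optimal for the multiplier $1+\lambda=100/19$. Each bidder spends $\mathbb E[v^{19/9}]/10=9/280$. This is therefore a competitive equilibrium with binding budgets.

The bid $v/10$ also maximizes $(v-b)\min\{1,(10b)^{1/9}\}$. Hence the equilibrium maximizes the sum of the two utilities at every value profile, and it is agency-proof. Its welfare is $\mathbb E[\max\{v_1,v_2\}^{10/9}]=9/14$, while the optimal stopping value is $5/8$.

## 6 An Explicit Coordination

The preceding coordinations come from duality. For standard truthful auctions, a simple rule suffices. Under *quantile shading* with parameter $\delta$, member $k$ bids

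$$F_k^{-1}\Big(\frac{(F_k(v_k)-\delta)^+}{1-\delta}\Big),\qquad\text{where }F_k^{-1}(0)=0.$$

She needs to know only her own value and distribution.

**Theorem 3.** *Consider a truthful equilibrium with unlimited budgets, where $x_k(b)$ is nonincreasing in $b_j$ for $j\ne k$. Suppose that all hazard rates $f_k/(1-F_k)$ lie in $[1/L,L]$ on $(0,\infty)$. Let $1/\delta\ge2$ be an integer. Then at least one of the following holds.*

1. *For some coalition, quantile shading gives $U'_k>(1+\delta^2)U_k$ to every member.*
2. *Some SPP has interim allocations $\hat y_k$ with $\sum_k\mathbb E|y_k(v_k)-\hat y_k(v_k)|\le24L^2\delta$.*

Thus the relative gain from coordination is at least quadratic in the distance from posted prices, however many bidders there are.

## 7 Conclusion

A platform that must resist coordination without transfers can guarantee exactly the fraction of welfare that a stopping rule can. Under Assumption 1, it is confined to the outcomes of fixed-order posted prices in every instance.

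Several questions remain. With arbitrary budgets, we place the best revenue guarantee only between $1-1/e$ and $\Gamma$. Example 1 invites a classification of the instances in which binding budgets help the platform. Finally, our model assumes independent values, stationary outsiders, and auction rules that do not react to earlier bids. We have not determined what happens when these assumptions are relaxed.

## References

- M. Aoyagi. Bid rotation and collusion in repeated auctions. *J. Econ. Theory*, 2003.
- S. Balseiro and Y. Gur. Learning in repeated auctions with budgets: Regret minimization and equilibrium. *Management Sci.*, 2019.
- S. Chawla, J. Hartline, D. Malec and B. Sivan. Multi-parameter mechanism design and sequential posted pricing. *STOC*, 2010.
- Y.-K. Che, D. Condorelli and J. Kim. Weak cartels and collusion-proof auctions. *J. Econ. Theory*, 2018.
- Y.-K. Che and J. Kim. Robustly collusion-proof implementation. *Econometrica*, 2006.
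- Y. Chen, Q. Wang, Z. Duan, H. Sun, Z. Chen, X. Yan and X. Deng. Coordinated dynamic bidding in repeated second-price auctions with budgets. arXiv:2306.07709, 2023.
- J. Correa, P. Foncea, R. Hoeksma, T. Oosterwijk and T. Vredeveld. Posted price mechanisms and optimal threshold strategies for random arrivals. *Math. Oper. Res.*, 2021.
- J. Correa, P. Foncea, D. Pizarro and V. Verdugo. From pricing to prophets, and back! *Oper. Res. Lett.*, 2019.
- E. Csóka, H. Liu, A. Rodivilov and A. Teytelboym. A collusion-proof efficient dynamic mechanism. Working paper.
- F. Decarolis, M. Goldmanis and A. Penta. Marketing agencies and collusive bidding in online ad auctions. *Management Sci.*, 2020.
- P. Dubey. Inefficiency of Nash equilibria. *Math. Oper. Res.*, 1986.
- A. Goldberg and J. Hartline. Collusion-resistant mechanisms for single-parameter agents. *SODA*, 2005.
- D. Graham and R. Marshall. Collusive bidder behavior at single-object second-price and English auctions. *J. Political Economy*, 1987.
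- T. Hill. Prophet inequalities and order selection in optimal stopping problems. *Proc. AMS*, 1983.
- T. Hill and R. Kertz. Comparisons of stop rule and supremum expectations of i.i.d. random variables. *Ann. Probab.*, 1982.
- M. Jackson and H. Sonnenschein. Overcoming incentive constraints by linking decisions. *Econometrica*, 2007.
- R. Juarez. Group strategyproof cost sharing: The role of indifferences. *Games Econ. Behav.*, 2013.
- R. Kertz. Stop rule and supremum expectations of i.i.d. random variables: A complete comparison by conjugate duality. *J. Multivariate Anal.*, 1986.
- R. P. McAfee and J. McMillan. Bidding rings. *Amer. Econ. Rev.*, 1992.
- R. Myerson. Optimal auction design. *Math. Oper. Res.*, 1981.
- G. Pavlov. Auction design in the presence of collusion. *Theoretical Economics*, 2008.
- B. Peng and Z. G. Tang. Order-selection prophet inequality goes I.I.D. arXiv:2610.34892, 2026.
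- M. Safronov. Coalition-proof full efficient implementation. *J. Econ. Theory*, 2018.
- M. Satterthwaite and H. Sonnenschein. Strategy-proof allocation mechanisms at differentiable points. *Rev. Econ. Stud.*, 1981.
- A. Skrzypacz and H. Hopenhayn. Tacit collusion in repeated auctions. *J. Econ. Theory*, 2004.
- Q. Yan. Mechanism design via correlation gap. *SODA*, 2011.
- [A] The sharp order-selection prophet inequality. arXiv:2612.23684, 2026.
- [B] The sharp free-order prophet inequality. arXiv:2612.26700, 2026.

## Appendix A. Missing Proofs in Section 3

Since densities are positive, "almost surely" and "Lebesgue almost everywhere" agree on $I_K=\prod_{k\in K}I_k$. We use throughout that a Lipschitz function on an open box is constant if its gradient vanishes almost everywhere.

### A.1 Proof of Lemma 1

Let $k$ be the first member of $K$. Her allocation and payment do not depend on the other members' bids. By optimality of her equilibrium bid, every feasible coordination satisfies $U'_k-\lambda_kG'_k\le U_k-\lambda_kG_k$. Either $\lambda_k=0$ or $G'_k\le\rho_k=G_k$. In both cases $U'_k\le U_k$.

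For the second statement, let $r_k=1-\sum_{j<k}\mathbb E[y_j]$. By (2), there are independent thresholds $\tau_k\in[0,\infty]$ with $r_k\Pr(\tau_k<s)=y_k(s)$ for almost every $s\in I_k$. Set

$$1+\lambda_k=\max\{1,m_k/\rho_k\},\qquad \pi_k=\tau_k/(1+\lambda_k).$$

For this multiplier, the bid $v_k/(1+\lambda_k)$ is optimal, and it exceeds $\pi_k$ exactly when $v_k>\tau_k$. By induction, the slot reaches $k$ with probability $r_k$, so her interim allocation is $y_k$. By (1), she spends $m_k/(1+\lambda_k)=\min\{\rho_k,m_k\}$. The equilibrium conditions follow. ∎

### A.2 Proof of Lemma 2

Consider the set of pairs $(U',G')$ produced by coordinations with finite expenditures, omitting $G'_k$ when $\rho_k=\infty$. It is convex because coordinations can be randomized. It is disjoint from the open convex set where $U'_k>U_k+\eta$ and $G'_k<\rho_k$ for all $k$. Separation gives $(w,\nu)\ge0$, not zero, such that all these coordinations satisfy

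$$w\cdot U'-\nu\cdot G'\le w\cdot U+\eta\sum_kw_k-\nu\cdot\rho.\tag{5}$$

Here $\nu_k=0$ and $\nu_k\rho_k=0$ when $\rho_k=\infty$. If $w=0$, bidding $0$ would give $0\le-\nu\cdot\rho<0$. So we can normalize $\sum_kw_k=1$. Put $c=w+\nu$.

The vectors $(x^K(b),p^K(b))$ have a countable dense subset. Enumerate the corresponding profiles, starting with $b=0$. For each $i$, choosing the best of the first $i$ profiles in (3) is a coordination with finite expenditures. Applying (5) to these coordinations and using monotone convergence gives $\mathbb E[W]\le w\cdot U+\eta-\nu\cdot\rho$. Therefore

$$0\le\mathbb E[e]\le\eta-\nu\cdot(\rho-G)\le\eta.$$

If $\eta=0$, then $e=0$ almost surely, and $\nu_k=0$ whenever $G_k<\rho_k$. Finally, the definition of $W$ implies that, for all $h\in\mathbb R^K$,

$$W(v_K+h)\ge W(v_K)-e(v_K)+\sum_{k\in K}h_kw_k\,\mathbb E[x_k\mid v_K].\tag{6}$$

When $e=0$, this identifies a subgradient. Since $W$ is differentiable almost everywhere, (4) follows. ∎

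## Appendix B. Missing Proofs in Section 4

### B.1 Proof of Theorem 1

**Part 1.** An optimal stopping rule uses deterministic thresholds, so its interim allocations are nondecreasing and satisfy (2). The welfare bound follows from (P2) and Lemma 1. For revenue, apply (P2) to the positive parts of the ironed virtual values. Their expected maximum is the optimal revenue. A rule that accepts the first one strictly above its nonnegative threshold is an SPP, and its revenue equals the rule's expected reward [Myerson, 1981; Chawla et al., 2010].

**Parts 2 and 3.** Along a sequence defining a limit rule, Helly's selection theorem lets us assume that the interim allocations converge almost everywhere. Thus the $y_k$ are nondecreasing. By (1), the utilities converge to $U_k$, the welfare to $\sum_k\mathbb E[v_ky_k]$, and the revenue to $\sum_km_k$. We call the last two quantities the welfare and revenue of the limit rule.

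Suppose the conclusion fails on a given instance for every $\eta>0$. By weak-$*$ sequential compactness, some limit rule then attains at least $\Gamma+\varepsilon$ of the optimum. So it suffices to find instances with no such limit rule. We use the following consequence of Lemma 3.

**Lemma 4.** *Consider a sequence of instances with unlimited budgets and $N\to\infty$ i.i.d. values in $(0,1)$. Suppose that $N\Pr(v>t)\to\Lambda(t)\in(0,\infty)$ for each $t\in(0,1)$, and that $\Lambda(t)\to0$ as $t\to1$. Then, uniformly over limit rules, welfare is at most the best SPP welfare plus $o(1)$, and revenue is at most the best SPP revenue plus $o(1)$.*

By (P1), choose $n$ and a distribution function $H$ on $[0,1]$ whose optimal stopping value $A$ and expected maximum $M$ satisfy $A<(\Gamma+\varepsilon/2)M$. Both quantities are continuous under $L^1$ perturbations of the variables. We may therefore assume that $H$ has a continuous positive density on $(0,1)$.

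For $N$ divisible by $n$, let $H_N=H^{n/N}$. The maximum of a block of $N/n$ draws from $H_N$ has distribution $H$. So $N$ draws have expected maximum $M$. Their optimal stopping value is at most $A$, since seeing each block all at once can only help.

*Welfare.* Let values have distribution $H_N$. Lemma 4 applies with $\Lambda(t)=-n\ln H(t)$. Every limit rule has welfare at most $A+o(1)$, which is below $(\Gamma+\varepsilon)M$ for large $N$.

*Revenue.* Following the idea of Correa et al. [2019], we prescribe the virtual values. Let $\varphi_N(q)=H_N^{-1}(1-q)$ and $\mu_N=\int_0^1\varphi_N$, so that $\mu_N\to0$. Let the value at upper quantile $q$ be

$$V_N(q)=\frac1q\int_0^q\varphi_N(r)\,dr-\mu_N.$$

This function has a continuous negative derivative on $(0,1)$. It therefore defines a distribution with positive density on $(0,1-\mu_N)$. The virtual value is $(qV_N)'=\varphi_N-\mu_N$, which decreases in $q$. By Myerson's theorem, the optimal revenue is at least $M-\mu_N$, and every SPP earns at most $A$.

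For each $z>0$,

$$V_N(z/N)\longrightarrow V(z)=\frac1z\int_0^zH^{-1}(e^{-r/n})\,dr.$$

The function $V$ is a continuous decreasing bijection from $(0,\infty)$ to $(0,1)$. Hence Lemma 4 applies with $\Lambda=V^{-1}$. Every limit rule has revenue at most $A+o(1)$, which is below $(\Gamma+\varepsilon)(M-\mu_N)$ for large $N$. ∎

### B.2 Proof of Lemma 3

**Step 1: limiting potentials.** Let $x^\ell$ and $u^\ell$ be the allocations and utilities, conditional on $v$, in the sequence defining $x$. Apply Lemma 2 to each $\ell$ and each coalition $K$. Since budgets are unlimited, $c=w$.

The potentials are uniformly Lipschitz and vanish at zero. Passing to a subsequence, for every $K$ the weights converge to a probability vector $w^K$, and the potentials converge locally uniformly to a convex Lipschitz function $W^K$. The defects tend to zero in $L^1$, and $\mathbb E|u_k^\ell|\le2$. Hence

$$\sum_{k\in K}w_k^K\,\mathbb E[u_k^\ell\mid v_K]\longrightarrow W^K\quad\text{in }L^1.\tag{7}$$

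Integrate (6) against a bounded nonnegative function of $v_K$ and let $\ell\to\infty$. This gives (6) for $W^K$ and $x$ with zero defect, almost surely for all rational $h$. Therefore

$$\partial_kW^K=w_k^K\,\mathbb E[x_k\mid v_K]\quad\text{almost surely}.\tag{8}$$

**Step 2: the ordering.** For $j\ne k$, let $D_{jk}$ be the distributional derivative of $\mathbb E[x_j\mid v_j,v_k]$ with respect to $v_k$, on $I_j\times I_k$. It vanishes exactly when this conditional expectation equals $y_j(v_j)$ almost surely. Define

$$S_k=\{j\ne k:\ D_{jk}\ne0\text{ and }D_{kj}\ne0\}.$$

Let $j,k\in K$. By (8), the Lipschitz function $\mathbb E[W^K\mid v_j,v_k]$ has partial derivatives $w_j^K\mathbb E[x_j\mid v_j,v_k]$ and $w_k^K\mathbb E[x_k\mid v_j,v_k]$. Mixed distributional derivatives commute, so

$$w_j^KD_{jk}=w_k^KD_{kj}.\tag{9}$$

Give label $1$ to a bidder with positive weight in the grand coalition. Give label $2$ to one with positive weight in the coalition of remaining bidders, and continue. If $j<k$ and $D_{jk}\ne0$, then (9) for $K=\{j,\dots,N\}$ gives $D_{kj}\ne0$. So $j\in S_k$, which proves Part 1.

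**Step 3: consistency of the weights.** Fix $k$, and let $k\in K\subseteq\{k\}\cup S_k$. If $w_k^K=0$, then (9) forces all weights to vanish, which is impossible. Rescale $w^K$ and $W^K$ so that $w_k^K=1$. This preserves (7) and (8).

For $j\in K\setminus\{k\}$, equation (9) now reads $w_j^KD_{jk}=D_{kj}$. Both distributions are nonzero and do not depend on $K$. Hence $w_j^K$ equals a positive number $\omega_j$ that does not depend on $K$.

**Step 4: insurance.** Let $K=\{k\}\cup S_k$, fix $j\in S_k$, and put $K'=K\setminus\{j\}$. By (8) and Step 3, the Lipschitz function

$$\mathbb E[W^K\mid v_{K'}]-W^{K'}(v_{K'})$$

has zero gradient almost everywhere, so it is constant. By (7), it is the $L^1$ limit of $\omega_j\mathbb E[u_j^\ell\mid v_{K'}]$. Taking expectations identifies the constant, and we obtain

$$\mathbb E[u_j^\ell\mid v_{K'}]\longrightarrow U_j\quad\text{in }L^1.$$

Payments are nonnegative, so $u_j^\ell\le v_jx_j^\ell$. Multiply by $\prod_{i\in S_k\setminus\{j\}}v_i$, take expectations, and let $\ell\to\infty$. This gives

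$$U_j\prod_{i\in S_k\setminus\{j\}}\mathbb E[v_i]\ \le\ \mathbb E\Big[x_j\prod_{i\in S_k}v_i\Big].$$

Sum over $j\in S_k$ and use $\sum_jx_j\le1$. The right side is then at most $\prod_{i\in S_k}\mathbb E[v_i]$. Dividing by this product proves Part 2. ∎

### B.3 Proof of Lemma 4

Fix $0<a<t<t'<1$ and take $N$ large enough that $\Pr(v>t')>0$. For a limit rule, let $q_j^a=\mathbb E[x_j\mathbf 1\{v_j>a\}]$. Monotonicity of $y_j$ gives

$$q_j^a\le\Pr(v>t)+y_j(t)\Pr(v>a),\qquad U_j\ge y_j(t)(t'-t)\Pr(v>t').$$

By Part 2 of Lemma 3,

$$\xi:=\max_k\sum_{j\in S_k}q_j^a\ \le\ N\Pr(v>t)+\frac{\Pr(v>a)}{(t'-t)\Pr(v>t')}\,\mathbb E[v].$$

The fraction stays bounded, and $\mathbb E[v]\to0$. So the right side tends to $\Lambda(t)$. Letting $t\to1$ shows that $\xi\to0$ for each fixed $a$, uniformly over limit rules.

Now condition the inequality $x_k+\sum_{j<k,\,j\notin S_k}x_j\mathbf 1\{v_j>a\}\le1$ on $v_k$. Part 1 of Lemma 3 gives

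$$y_k(v_k)+\sum_{j<k}q_j^a\le1+\xi.$$

Thus the functions $\hat y_k(s)=y_k(s)\mathbf 1\{s>a\}/(1+\xi)$ satisfy (2), and an SPP implements them.

Discarding values at most $a$ loses at most $a$ in welfare. By (1), it does not lower the payments of higher values, and the discarded values paid at most $a$ in total. If $O\le1$ is the welfare or revenue of the limit rule, the SPP therefore obtains at least $(O-a)/(1+\xi)$. Let $N\to\infty$ and then $a\to0$. ∎

## Appendix C. Missing Proofs in Section 5

### C.1 Proof of Theorem 2

**Part 1 implies Part 2.** If the equilibrium is agency-proof, every coalition has an insulated member. So we can order the bidders such that $j$ is insulated in $\{j,\dots,N\}$. Then $\mathbb E[x_j\mid v_k]=q_j$ for $j<k$. Conditioning $\sum_{j\le k}x_j\le1$ on $v_k$ gives (2). Equation (1) and the budget condition force $1+\lambda_k=\max\{1,m_k/\rho_k\}$. The SPP of Lemma 1 thus has the same multipliers and interim allocations, and hence the same interim payments.

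**Proof of Part 1.** Suppose $K$ has no profitable coordination. Take $w,c,W$ from Lemma 2 with $\eta=0$, and let $P=\{k\in K:w_k>0\}$. We show that, for each $k\in P$, the derivative $\partial_kW$ almost surely depends only on $v_k$. By (4), such a member is insulated. Write

$$X_k=\mathbb E[x_k\mid v_K],\qquad Z_k=\mathbb E[p_k\mid v_K],\qquad \Delta_kW(v)=W(v)-W(0,v_{-k}).$$

We will use one observation twice. If the equilibrium is competitive, then for $0\le s<s'<\bar v_k$,

$$W(s',v_{-k})-W(s,v_{-k})\ \text{ is nonincreasing in }v_{-k}.\tag{10}$$

Indeed, by (4) this difference equals $w_k\int_s^{s'}X_k(r,v_{-k})\,dr$ for almost every $v_{-k}$. Continuity extends the monotonicity to the whole box, including its boundary.

**Case 1: countable bid sets.** Since $e=0$, at almost every $v$ the function $W$ is differentiable and every bid profile used with positive probability attains (3). Fix $k\in P$. Call $s\in I_k$ *good* if this holds at $(s,v_{-k})$ for almost every $v_{-k}$. Almost every $s$ is good.

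There are only countably many bids. So all but countably many good values $s$ use, with positive probability, a bid that is also used by another good value $s'$. For almost every $v_{-k}$, a single affine function in (3) then touches $W$ at both $(s,v_{-k})$ and $(s',v_{-k})$. The gradients at these points agree, and

$$W(s',v_{-k})-W(s,v_{-k})=(s'-s)\,\partial_kW(s,v_{-k}).$$

The left side is Lipschitz in $v_{-k}$ with zero gradient almost everywhere. Hence $\partial_kW(s,\cdot)$ is almost everywhere constant.

**Case 2: competitive and slack.** Here $c=w$ and $\lambda=0$. By (1) and (4),

$$\mathbb E[W]=\sum_kw_kU_k=\sum_k\mathbb E[\Delta_kW].$$

Raise the coordinates from $0$ to $v$ one at a time, in any fixed order. The increments of $W$ sum to $W(v)$. By (10), the increment for coordinate $k$ is at least $\Delta_kW(v)$. Equality of expectations forces equality for every increment, almost everywhere and hence everywhere. Putting $k$ first gives $\Delta_kW(v)=W(v_k,0_{-k})$, as required.

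**Case 3: truthful.** This covers the remaining possibilities: the values are unbounded, or the equilibrium is slack, or it is competitive.

*Step 1: a differential equation.* The payment formula gives

$$Z_k(v)=\frac1{1+\lambda_k}\Big(v_kX_k(v)-\int_0^{v_k}X_k(s,v_{-k})\,ds\Big)\in[0,v_k].$$

For $k\in P$, put $\kappa_k=c_k/(w_k(1+\lambda_k))>0$. By (4), almost everywhere,

$$c_kZ_k=\kappa_k(v_k\partial_kW-\Delta_kW)\quad(k\in P),\qquad \sum_{k\in K}c_kZ_k=\sum_{k\in P}v_k\partial_kW-W.$$

Since $W$ depends only on $v_P$, so does $\sum_{k\in K\setminus P}c_kZ_k$. This sum lies between $0$ and $\sum_{k\in K\setminus P}c_kv_k$, and these values can be arbitrarily small. So the sum is zero. With $\theta_k=1-\kappa_k<1$, we obtain

$$\sum_{k\in P}\theta_kv_k\partial_kW=\Psi\quad\text{a.e.},\qquad\text{where }\Psi:=W-\sum_{k\in P}\kappa_k\Delta_kW.\tag{11}$$

Let $J=\prod_{k\in P}[0,\bar v_k)$ and $\Phi_tv=(e^{\theta_kt}v_k)_{k\in P}$. Whenever $v$ and $\Phi_tv$ lie in $J$, so does the path between them, and

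$$W(\Phi_tv)-W(v)=\int_0^t\Psi(\Phi_sv)\,ds.\tag{12}$$

For fixed $t$, this follows for almost every such $v$ from (11) and Fubini's theorem, because $\Phi_s$ preserves null sets. Both sides are continuous, so it holds for every such $v$, including those with zero coordinates.

*Step 2: the axes.* Let $W_k(s)=W(s,0_{-k})$. On this axis $\Psi=\theta_kW_k$, so (12) gives $W_k(e^{\theta_kt}s)=e^{\theta_kt}W_k(s)$. In particular, $W_k$ is linear if $\theta_k\ne0$.

*Step 3: a minimal interaction.* It suffices to prove that $W=\sum_{k\in P}W_k$ on $J$. Suppose not. Choose a minimal $R\subseteq P$ such that

$$g(v)=W(v)-\sum_{k\in R}W_k(v_k)$$

is not identically zero on the face of $J$ where the coordinates outside $R$ vanish. We work on this face. We have $|R|\ge2$. By minimality, $g$ vanishes when any coordinate in $R$ does. Since $g$ is Lipschitz, there is a constant $C$ with $|g(v)|\le Cv_k$ for each $k\in R$.

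Minimality also gives $\Delta_kW=W_k+g$ for $k\in R$. Hence $\Psi=\sum_{k\in R}\theta_kW_k+dg$, where

$$d=1-\sum_{k\in R}\kappa_k=\sum_{k\in R}\theta_k-(|R|-1).$$

Note that $d<\theta_k$ for every $k\in R$. Subtracting the equations on the axes from (12) shows that $t\mapsto g(\Phi_tv)$ has derivative $d\,g(\Phi_tv)$. Thus

$$g(\Phi_tv)=e^{dt}g(v).\tag{13}$$

Fix $v$ with $g(v)\ne0$. If $\Phi_tv$ stays in $J$ for all $t\le0$, then

$$|g(v)|\le Cv_ke^{(\theta_k-d)t}\longrightarrow0\quad\text{as }t\to-\infty,$$

a contradiction. The path stays in $J$ if values are unbounded, or if $\theta_k\ge0$ for all $k\in R$. The latter holds in the slack case, where $\kappa_k=1$.

*Step 4: the competitive case.* It remains to show that here $\theta_k>0$ for all $k\in R$. By (10), the function $-g$ is nonnegative and nondecreasing in each coordinate. If $\theta_k<0$, then $-g$ is also concave in $v_k$, since $W$ is convex and $W_k$ is linear. Multiplying such a coordinate by $a\in(0,1)$ therefore multiplies $-g$ by at least $a$.

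For small $t>0$, these facts and (13) give $e^{dt}\ge\exp\big(t\sum_{k\in R:\,\theta_k<0}\theta_k\big)$. Equivalently,

$$\sum_{k\in R:\ \theta_k>0}\theta_k\ \ge\ |R|-1.$$

Every $\theta_k$ is less than $1$, and $|R|\ge2$. So all $|R|$ of them are positive, and Step 3 gives the contradiction. ∎

### C.2 Proof of Corollary 1

Pacing equilibria of SPPs are truthful and competitive. Each of them allocates by a stopping rule, and Lemma 1 implements the optimal stopping rule under any budgets. The first statement now follows from Theorem 2.

The second uses the correlation-gap argument of Yan [2011]. Given an equilibrium, discard the bidders with $q_k=0$, who pay nothing. Order the rest by decreasing $G_k/q_k$, and let $r_k=\prod_{j<k}(1-q_j)$. The functions $r_ky_k$ satisfy (2). So some SPP earns $\sum_k\min\{\rho_k,r_km_k\}\ge\sum_kr_kG_k$. Since $\sum_jq_j\le1$, for every $k$ we have

$$\sum_{j\le k}r_jq_j=1-\prod_{j\le k}(1-q_j)\ge(1-1/e)\sum_{j\le k}q_j.$$

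Summation by parts gives $\sum_kr_kG_k\ge(1-1/e)\sum_kG_k$. ∎

## Appendix D. Missing Proofs in Section 6

### D.1 Proof of Theorem 3

Assume that the first alternative fails. We may also assume $24L^2\delta<1$, since otherwise $\hat y=0$ works.

**Step 1: the effect of shading.** Let a coalition $K$ shade, and pick $k\in K$ with $U'_k\le(1+\delta^2)U_k$. A member's shaded bid $b$ is $0$ with probability $\delta$ and otherwise has her value distribution. The lower bound on the hazard rate gives

$$0\le v-b\le L\ln\frac1{1-\delta}\le2L\delta.$$

Let $y'(s)\ge y_k(s)$ be $k$'s winning probability when she bids $s$ and the other members shade. Put $q'=\mathbb E[y'(v_k)]$. Her utility from bidding $b$ at value $v$ is

$$\int_0^by'+(v-b)y'(b)\ \ge\ \int_0^vy'-2L\delta\,\big(y'(v)-y'(b)\big).$$

We have $\mathbb E[y'(b)]\ge(1-\delta)q'$ and $f_k/L\le1-F_k\le Lf_k$. Therefore

$$U'_k-U_k\ge\frac{q'-q_k}{L}-2L\delta^2q',\qquad U_k\le Lq_k.$$

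It follows that $q'-q_k\le3L^2\delta^2q'$. Since $3L^2\delta^2\le1/2$, this gives $q'-q_k\le6L^2\delta^2q_k$.

**Step 2: approximate insulation.** Select each coordinate in $K\setminus\{k\}$ independently with probability $\delta$. Obtain $\tilde v$ from $v$ by resampling the selected coordinates, and $v^0$ by setting them to zero. Both $x_k(v)$ and $x_k(\tilde v)$ are at most $x_k(v^0)$, whose mean is $q'$. Hence

$$\mathbb E|x_k(v)-x_k(\tilde v)|\le2(q'-q_k).$$

Now assign each coordinate in $K\setminus\{k\}$ independently and uniformly to one of $1/\delta$ groups, and resample the groups in turn. Each consecutive pair of profiles is distributed as $(v,\tilde v)$. Let $\tilde x_k$ be the average of $x_k$ over the coordinates in $K\setminus\{k\}$. The triangle and Jensen inequalities give

$$\mathbb E|x_k-\tilde x_k|\le\frac2\delta(q'-q_k)\le12L^2\delta\,q_k.$$

**Step 3: the posted prices.** Apply Steps 1 and 2 to the grand coalition, remove the chosen member, and repeat. In the resulting order, $\tilde x_k$ depends only on $v_1,\dots,v_k$ and is nondecreasing in $v_k$. Moreover, $\sum_k\mathbb E|x_k-\tilde x_k|\le12L^2\delta$.

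Define recursively $\hat x_k=\min\{\tilde x_k,\,1-\sum_{j<k}\hat x_j\}$. Then

$$\sum_k(\tilde x_k-\hat x_k)=\Big(\sum_k\tilde x_k-1\Big)^+\le\sum_k|\tilde x_k-x_k|,$$

so $\sum_k\mathbb E|x_k-\hat x_k|\le24L^2\delta$. The functions $\hat y_k=\mathbb E[\hat x_k\mid v_k]$ are nondecreasing and satisfy (2). Lemma 1 implements them by an SPP, and Jensen's inequality gives the stated bound. ∎
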